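\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,algorithm,algpseudocode}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\argmax}{arg\,max}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Coverage of Weighted Likelihood Bootstrap in singular models under arbitrary misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Weighted Likelihood Bootstrap and its penalized form, Posterior Bootstrap, yield valid confidence sets in models for which no Bernstein--von Mises theorem holds. The model must be analytic on a compact parameter set. It may be non-identifiable, with singular information matrices and pseudo-true parameters on the boundary. Under a variance condition that holds whenever the model is well-specified or regular, the likelihood contour enclosing $N$ draws, enlarged by an arbitrarily small amount, covers the whole pseudo-true set with asymptotic probability at least $N/(N+1)$. The contour of credibility $1-\alpha$ has coverage at least $1-2\alpha$. An explicit correction extends these bounds to each pseudo-true parameter under arbitrary misspecification. In regular models both constructions reduce to the correctly calibrated likelihood ratio region. The corresponding Bayesian credible sets can have coverage arbitrarily close to zero, even for a correct model. We also obtain tests of composite hypotheses, including a test for the order of a misspecified normal mixture. The proofs combine resolution of singularities with Landau's inequality for tournaments.
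\end{abstract}

\section{Introduction}
\subsection{Model misspecification and singular models}

A posterior distribution computed under a wrong model need not describe the uncertainty about the best-fitting parameter \citep{kleijn}. We consider independent observations $x_1,\ldots,x_n$ from a distribution $P^*$, a working model $f(x|\theta)$ with $\theta\in\Theta\subset\R^d$, and a prior $\pi$. We write $P^*b=\int b\,\mathrm{d}P^*$ and
\[
\ell(x,\theta)=\log f(x|\theta),\qquad L_n(\theta)=\sum_{i=1}^n\ell(x_i,\theta),\qquad
\Theta^*=\argmax_{\theta\in\Theta}P^*\ell(\cdot,\theta).
\]
The elements of $\Theta^*$ are the pseudo-true parameters.

Weighted Likelihood Bootstrap \citep{newton} produces a draw by maximizing a randomly weighted log likelihood. Posterior Bootstrap, in the form studied by \citet{pompe}, adds a multiple of $\log\pi$ to the objective. The main statistical argument for these methods is that their credible sets are asymptotically confidence sets, whether or not the model is correct. This has been proved for \emph{regular} models. By this we mean that $\Theta^*$ is a single interior point $\theta^*$, at which the covariance matrix $I$ of the score and the expected negative Hessian $J$ are positive definite.

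Many models for which an optimization-based sampler is attractive are not regular. Examples are mixtures \citep{fong}, factor models, neural networks, and hierarchical models with a vanishing variance component. Following \citet{watanabe09} we call such models singular. Regularity depends on the unknown $P^*$, so the analyst cannot check it in advance.

In this paper we show that a coverage guarantee holds in every analytic model. Theorem~\ref{thm:credible} concerns ordinary highest-likelihood credible sets, under a variance condition. Theorem~\ref{thm:general} removes that condition by an explicit correction. Theorems~\ref{thm:test} and~\ref{thm:ratio} treat composite hypotheses and mixtures. None of the procedures requires knowledge of the singularity, the rate of convergence or the limit distribution.

\subsection{Coverage of Weighted Likelihood Bootstrap and related methods}

In regular models the draws are asymptotically normal with the sandwich covariance matrix \citep{lyddon}, and \citet{pompe} gives a second order expansion. \citet{spokoiny} obtain non-asymptotic results for the weighted likelihood ratio in this setting. In singular models the likelihood ratio has a nonstandard limit, which depends on the local geometry at the truth \citep{liu,drton09,watanabe09,ekvall}. The bootstrap does not in general estimate this limit consistently \citep{andrews,drton11}. \citet{tuvaandorj} characterizes and repairs the failure of the parametric bootstrap for correctly specified models, when the truth is a regular point of the null model.

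The work closest to ours is that of \citet{chen}. They form likelihood contours from draws of a Bayesian or quasi-Bayesian posterior and prove coverage of identified sets. They need a correctly specified likelihood, or another criterion satisfying an information equality, as well as structural conditions such as convexity of the local parameter space. We use the same contours with Posterior Bootstrap draws, and need neither kind of condition. Proposition~\ref{prop:bayes} shows that this change of sampler is essential. The use of the posterior distribution of the likelihood ratio for testing goes back to \citet{dempster}.

Two other approaches apply to irregular problems. Subsampling \citep{cht} requires a subsample size and a rate of convergence. Sample splitting \citep{wasserman,park,tk} gives finite-sample or uniform guarantees, which we do not claim, but it does not recover the likelihood ratio region in regular models and can be very conservative there \citep{takatsu}. We know of no earlier construction shown both to be valid in all misspecified analytic models and to reduce to that region in the regular case.

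\subsection{Tournaments}\label{sec:tournaments}

Since the bootstrap is inconsistent, coverage has to come from another source, which we first describe informally. Suppose that the log likelihood ratio against $\theta^*$ is locally $\xi(v)-q(v)$. Here $v$ ranges over a cone, $\xi$ is a linear Gaussian process, and $q$ is homogeneous of degree two. Random weighting adds an independent copy $\xi'$ to $\xi$. The maximizer $\tilde v$ of $\xi+\xi'-q$ is optimal on its own ray, so $(\xi+\xi')(\tilde v)=2q(\tilde v)$. The \emph{unweighted} log likelihood ratio at the draw is therefore
\begin{equation}\label{eq:heuristic}
\xi(\tilde v)-q(\tilde v)=\tfrac12(\xi-\xi')(\tilde v).
\end{equation}
As $\tilde v$ depends only on $\xi+\xi'$, this expression changes sign when $\xi$ and $\xi'$ are exchanged.

Say that $\xi$ beats $\xi'$ when \eqref{eq:heuristic} is positive. The sampling noise and the noises of $N$ draws are then exchangeable players in a tournament. All the draws have higher likelihood than $\theta^*$ exactly when the sampling noise wins all its games. At most one player can do so, and the event has probability at most $1/(N+1)$. More generally, at most $2k-1$ players lose fewer than $k$ games \citep{landau}. The same counting argument underlies the jackknife+ of \citet{barber}.

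A misspecified analytic model need not have a local limit of this form, and much of our proof deals with this difficulty.

\section{Credible sets from Posterior Bootstrap}
\subsection{Methodology}

Algorithm~\ref{alg} draws from Posterior Bootstrap and returns the likelihood contour through the $k$th lowest draw. The tolerance $\epsilon>0$ is fixed and may be arbitrarily small. It absorbs near-ties and optimization error.

\begin{algorithm}[ht]
\caption{Likelihood credible set from Posterior Bootstrap}\label{alg}
\begin{algorithmic}[1]
\For{$j=1,\ldots,N$} \Comment{in parallel}
\State Draw weights $w_1^{(j)},\ldots,w_n^{(j)}$ and put $L_n^{(j)}(\theta)=\sum_{i=1}^n w_i^{(j)}\ell(x_i,\theta)$.
\State Compute $\tilde\theta^{(j)}\in\argmax_{\theta\in\Theta}\{L_n^{(j)}(\theta)+w_0\log\pi(\theta)\}$.
\EndFor
\State \Return $C_{n,k}=\{\theta\in\Theta: L_n(\tilde\theta^{(j)})-L_n(\theta)\le\epsilon\text{ for at least $k$ indices }j\}$.
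\end{algorithmic}
\end{algorithm}

Under misspecification the likelihood ratio at a pseudo-true parameter can grow like an unknown power of $n$ \citep{watanabe10}. For this case we define, for $n\ge2$,
\[
\psi_n(t)=t\min\left(\frac12,\frac{\log t}{\log n}\right)\quad(t>1),\qquad \psi_n(t)=0\quad(t\le1).
\]
The corrected set $C^+_{n,k}\supset C_{n,k}$ uses the same draws. It consists of all $\theta\in\Theta$ such that
\begin{equation}\label{eq:corrected}
L_n(\tilde\theta^{(j)})-L_n(\theta)\le\epsilon+\psi_n\big\{L_n^{(j)}(\tilde\theta^{(j)})-L_n^{(j)}(\theta)\big\}
\end{equation}
for at least $k$ indices $j$.

\subsection{Asymptotic results for Algorithm~\ref{alg}}

Let $\|\cdot\|_q$ be the norm of $L^q(P^*)$. Consider a function $b(x,\theta)$ that is measurable in $x$ and continuous in $\theta\in\Theta$. We call it \emph{$L^q$-analytic} if near each $\theta_0\in\Theta$ it has an expansion $b(\cdot,\theta)=\sum_\lambda c_\lambda(\theta-\theta_0)^\lambda$ over multi-indices $\lambda$, with $\sum_\lambda\|c_\lambda\|_q\,t^{|\lambda|}<\infty$ for some $t>0$. By Cauchy's estimates it suffices that $b(x,\cdot)$ extends holomorphically to a fixed complex neighbourhood of $\Theta$, with an envelope in $L^q(P^*)$.

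\begin{assumption}[Parameter space]\label{a:space}
The set $\Theta$ is compact and subanalytic. This includes all compact sets defined by finitely many analytic equations and inequalities, and their finite unions.
\end{assumption}

\begin{assumption}[Log likelihood]\label{a:analytic}
The function $\ell$ is $L^2$-analytic.
\end{assumption}

\begin{assumption}[Weights, prior and optimization]\label{a:weights}
The weights are non-negative, independent and identically distributed with mean 1 and variance 1, and independent of the data. The function $\log\pi$ is finite and continuous on $\Theta$, and $w_0\ge0$ is fixed. The draws are independent and identically distributed given the data, and each maximizes its objective up to an error $o_P(1)$.
\end{assumption}

The usual $\mathrm{Exp}(1)$ weights satisfy Assumption~\ref{a:weights}. For $\theta^*\in\Theta^*$ we put
\[
a(x,\theta)=\ell(x,\theta)-\ell(x,\theta^*),\qquad K(\theta)=-P^*a(\cdot,\theta)\ge0,\qquad V(\theta)=\mathrm{var}_{P^*}\{a(\cdot,\theta)\}.
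\]

\begin{assumption}[Relatively finite variance]\label{a:variance}
There are $\theta^*\in\Theta^*$ and $c<\infty$ such that $V\le cK$ on $\Theta$.
\end{assumption}

This condition is standard in singular learning theory, and is also known as the Bernstein condition.

\begin{prop}\label{prop:variance}
Suppose Assumptions~\ref{a:space} and~\ref{a:analytic} hold. Then Assumption~\ref{a:variance} holds if the model is regular. It also holds if $P^*\{f(\cdot|\theta)/f(\cdot|\theta^*)\}\le1$ for all $\theta$, and hence whenever the model is well-specified.
\end{prop}

In the following results $\epsilon>0$ and $1\le k\le N$ are fixed. Probabilities refer to both the data and the draws.

\begin{thm}\label{thm:credible}
Under Assumptions~\ref{a:space}--\ref{a:variance},
\[
\liminf_{n\to\infty}\pr(\Theta^*\subset C_{n,k})\ge1-\frac{2k-1}{N+1}.
\]
\end{thm}

The next theorem places no restriction on $P^*$ beyond the integrability in Assumption~\ref{a:analytic}. The Hessian may degenerate to any order, and different points of $\Theta^*$ may give different distributions.

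\begin{thm}\label{thm:general}
Under Assumptions~\ref{a:space}--\ref{a:weights}, for every $\theta^*\in\Theta^*$,
\[
\liminf_{n\to\infty}\pr(\theta^*\in C^+_{n,k})\ge1-\frac{2k-1}{N+1}.
\]
\end{thm}

The proof has three steps. We first use resolution of singularities to make both $K$ and $V$ monomials, up to non-vanishing factors. Rescaling one coordinate at a time then gives an identity of the form \eqref{eq:heuristic}, with an extra term that depends on the local degree of homogeneity. The same degree fixes the power of $n$ at which the weighted likelihood ratio grows, and this makes the extra term asymptotically equal to the observable correction in \eqref{eq:corrected}. Finally we show that the normalized direction of a draw is stable under small perturbations of the noise, uniformly in $n$. This yields an approximate tournament without identifying the limit distribution of the draws. The details are in Appendix~\ref{app:main}.

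Letting $N$ grow gives a statement about the Posterior Bootstrap distribution itself. The set
\[
C_n(\alpha)=\big\{\theta\in\Theta:\pr\{L_n(\tilde\theta^{(1)})\le L_n(\theta)+\epsilon\mid x_{1:n}\}>\alpha\big\}
\]
is an upper level set of $L_n$, and has Posterior Bootstrap probability at least $1-\alpha$.

\begin{cor}\label{cor:alpha}
Under Assumptions~\ref{a:space}--\ref{a:variance}, $\liminf_{n\to\infty}\pr\{\Theta^*\subset C_n(\alpha)\}\ge1-2\alpha$ for every $\alpha\in(0,1/2)$.
\end{cor}

\begin{remark}
Since $\log\pi$ need not be constant on $\Theta^*$, the prior need not drop out of the first order asymptotics. The bounds nevertheless hold for every $\pi$ and $w_0$ allowed by Assumption~\ref{a:weights}. They also hold for a data-dependent $w_0$ with a constant limit in probability, as this changes the objective by $o_P(1)$. Theorems~\ref{thm:credible} and~\ref{thm:general} do not use the fact that $f$ is a density, so $-\ell$ may be any $L^2$-analytic loss function.
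\end{remark}

\subsection{Size of the sets and choice of $k$}

The sets shrink at the usual rates for the excess risk of the maximum likelihood estimator, and nothing is lost to first order in regular models.

\begin{prop}\label{prop:size}
Suppose Assumptions~\ref{a:space}--\ref{a:weights} hold.
\begin{enumerate}
\item[(a)] We have $\sup\{K(\theta):\theta\in C^+_{n,k}\}=O_P(n^{-1/2})$. If $V^{\beta/2}\le cK$ for some $\beta\ge2$, the supremum is $O_P\{n^{-\beta/(2\beta-2)}\}$. In particular it is $O_P(n^{-1})$ under Assumption~\ref{a:variance}.
\item[(b)] If the model is regular, the coverage probabilities of $C_{n,k}$ and $C^+_{n,k}$ have a common limit, which tends to $1-k/(N+1)$ as $\epsilon\downarrow0$.
\end{enumerate}
\end{prop}

For $k=1$ the bounds in Theorems~\ref{thm:credible} and~\ref{thm:general} are therefore sharp. For example, with $N=19$ and $k=1$ the corrected set has asymptotic coverage at least $95\%$ in every analytic model, and exactly $95\%$ in regular models, up to the effect of $\epsilon$. Larger $N$ and $k$ reduce the Monte Carlo variability of the set. The guaranteed error probability is then less than twice the nominal value $k/(N+1)$.

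\section{Extending the results to composite hypotheses}\label{sec:test}

Let $\Theta_0\subset\Theta$ be non-empty, compact and subanalytic. We test the hypothesis $\Theta_0\cap\Theta^*\ne\emptyset$, which says that the smaller model approximates $P^*$ as well as the larger one. Checking whether $C_{n,k}$ meets $\Theta_0$ would be valid, but conservative even in regular models. Instead we fit both models with the same weights.

Let $\tilde\theta_0^{(j)}$ maximize $L_n^{(j)}+w_0\log\pi$ over $\Theta_0$, up to an error $o_P(1)$, and put
\[
R_n=\#\big\{j\le N:L_n(\tilde\theta^{(j)})-L_n(\tilde\theta_0^{(j)})\le\epsilon\big\}.
\]
We reject when $R_n<k$. Both models may be singular at the pseudo-true parameter.

\begin{thm}\label{thm:test}
Suppose Assumptions~\ref{a:space}--\ref{a:variance} hold. If $\Theta_0\cap\Theta^*\neq\emptyset$, then
\begin{equation}\label{eq:level}
\limsup_{n\to\infty}\pr(R_n<k)\le\frac{2k-1}{N+1}.
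\end{equation}
If $\Theta_0\cap\Theta^*=\emptyset$, then $\pr(R_n=0)\to1$.
\end{thm}

The proof is in Appendix~\ref{app:extensions}. For an analytic function $\varphi(\theta)$, inverting the tests of $\Theta_0=\{\theta\in\Theta:\varphi(\theta)=t\}$ gives a confidence set. It covers each value in $\varphi(\Theta^*)$ with asymptotic probability at least $1-(2k-1)/(N+1)$, whether or not $\varphi$ is identified.

\section{Models with an analytic likelihood ratio}\label{sec:ratio}

For mixtures on an unbounded sample space, the radius of convergence of $\ell(x,\cdot)$ may shrink to zero as $|x|$ grows, so Assumption~\ref{a:analytic} can fail. The densities themselves are often analytic.

\begin{assumption}[Likelihood ratio]\label{a:ratio}
For some $\theta^*\in\Theta$ the function $\delta(x,\theta)=f(x|\theta)/f(x|\theta^*)-1$ is $L^4$-analytic, and $P^*\delta(\cdot,\theta)\le0$ for all $\theta\in\Theta$.
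\end{assumption}

The inequality holds in well-specified models, and by Jensen's inequality it makes $\theta^*$ pseudo-true.

\begin{thm}\label{thm:ratio}
Theorem~\ref{thm:credible}, Corollary~\ref{cor:alpha} and the bound \eqref{eq:level} remain true when Assumptions~\ref{a:analytic} and~\ref{a:variance} are replaced by Assumption~\ref{a:ratio}.
\end{thm}

We prove this in Appendix~\ref{app:extensions}. When testing the order of a mixture, the inequality follows from the null hypothesis even if the model is wrong.

\begin{cor}\label{cor:mixture}
Consider mixtures of $m\ge2$ distributions $N(\mu_l,1)$, with means in a compact interval and mixing proportions in the closed simplex. Let $\Theta_0$ be the set where the last proportion is zero. Suppose that Assumption~\ref{a:weights} holds and that $P^*$ has a finite moment generating function on $\R$. If $\Theta_0\cap\Theta^*\ne\emptyset$, then \eqref{eq:level} holds.
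\end{cor}

\begin{proof}
Take $\theta^*\in\Theta_0\cap\Theta^*$, write $f^*=f(\cdot|\theta^*)$, and let $\phi_\mu$ be the $N(\mu,1)$ density. For complex $\mu$ in a bounded set, $|\phi_\mu(x)/f^*(x)|\le e^{C(1+|x|)}$, so $\delta$ is $L^4$-analytic. For each admissible $\mu$ and $0<t\le1/2$, the density $(1-t)f^*+t\phi_\mu$ belongs to the model. Hence $t^{-1}P^*\log\{1+t(\phi_\mu/f^*-1)\}\le0$. Monotone convergence as $t\downarrow0$ gives $P^*(\phi_\mu/f^*)\le1$. Averaging over components gives $P^*\delta(\cdot,\theta)\le0$, and Theorem~\ref{thm:ratio} applies.
\end{proof}

Here $P^*$ need not be a normal mixture, and its best approximation may have any number of components below $m$.

\section{Illustrations}
\subsection{Models covered by the assumptions}

Assumption~\ref{a:analytic} holds for a Gaussian working model with analytic mean and analytic positive definite covariance matrix, provided $P^*$ has finite fourth moments. This includes factor analysis with positive unique variances. It also includes Gaussian hierarchical models with a fixed group size, where $x_i$ is the whole of group $i$ and the covariance matrix of the random effects may be singular. Other examples are reduced rank regression and neural networks with analytic activations, under squared loss with bounded covariates and responses having finite fourth moments.

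\subsection{Failure of the Bayesian posterior}

Let $\Theta$ be the set of points of $[-1,1]^d$ with at most one non-zero coordinate. Take the model $N(\theta,\mathbf I_d)$, the truth $\theta^*=0$, and the uniform prior on the $d$ segments. The model is well-specified, and Theorem~\ref{thm:credible} applies for every $d$.

\begin{prop}\label{prop:bayes}
If the draws in Algorithm~\ref{alg} are replaced by draws from the Bayesian posterior, then $\lim_{d\to\infty}\limsup_{n\to\infty}\pr(0\in C_{n,k})=0$.
\end{prop}

\begin{proof}
Put $\xi=n^{-1/2}\sum_ix_i\sim N(0,\mathbf I_d)$. On segment $l$, with $t=n^{1/2}\theta_l$, we have $L_n(\theta)-L_n(0)=\xi_lt-t^2/2$. The set where this is at most $\epsilon$ is a union of two half-lines. On each of them the function is at most $\epsilon-(t-t_0)^2/2$, where $t_0$ is the endpoint, taken to be $\xi_l$ if the set is all of $\R$. Its exponential therefore has integral at most $(2\pi)^{1/2}e^\epsilon$ over the set, while the integral over $\R$ is $(2\pi)^{1/2}e^{\xi_l^2/2}$. A union bound over the draws gives
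\[
\limsup_{n\to\infty}\pr(0\in C_{n,k})\le N\,E\min\Big(1,\frac{e^\epsilon}{d^{-1}\sum_{l}e^{\xi_l^2/2}}\Big).
\]
Since $E(e^{\xi_1^2/2})=\infty$, the right hand side tends to zero by the law of large numbers.
\end{proof}

\subsection{Necessity of a correction}

Let $\Theta$ be the closed unit ball of $\R^d$. Take the normal model on $\R^{d+1}$ with identity covariance matrix and mean $(\theta,\|\theta\|^2/2)$. Let $P^*$ be normal with identity covariance matrix and mean $(0,\ldots,0,1)$. Then
\[
K(\theta)=\|\theta\|^4/8,\qquad V(\theta)=\|\theta\|^2+\|\theta\|^4/4,
\]
so $\Theta^*=\{0\}$ and Assumption~\ref{a:variance} fails. Theorem~\ref{thm:general} still applies to $C^+_{n,k}$.

\begin{prop}\label{prop:quartic}
In this model, under Assumption~\ref{a:weights}, $\lim_{d\to\infty}\limsup_{n\to\infty}\pr(0\in C_{n,k})=0$.
\end{prop}

\begin{proof}
Comparison with $\theta=0$ shows that the draws are $O_P(n^{-1/6})$. Put $\theta=n^{-1/6}t$ and divide the log likelihood ratios by $n^{1/3}$. The unweighted and weighted ratios then converge jointly and locally uniformly to $t^T\xi-\|t\|^4/8$ and $t^T(\xi+\xi')-\|t\|^4/8$, where $\xi,\xi'$ are independent $N(0,\mathbf I_d)$. The maximizer $\tilde t$ of the latter is a positive multiple of $\xi+\xi'$, and satisfies $\|\tilde t\|^4/8=\tilde t^T(\xi+\xi')/4$. Hence $n^{-1/3}\{L_n(\tilde\theta^{(j)})-L_n(0)\}$ converges in distribution to $\tilde t^T(3\xi-\xi')/4$. This is positive with probability tending to one as $d\to\infty$, because $d^{-1}(\xi+\xi')^T(3\xi-\xi')\to2$. A union bound over the draws completes the proof.
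\end{proof}

\section{Limitations}

Our results are asymptotic, for a fixed model and a fixed $P^*$. We do not claim uniformity over distributions that approach a singularity as $n$ grows, where the scaling identity behind the proof need not hold. When the correction $\psi_n$ is not needed it vanishes only at rate $1/\log n$, so $C^+_{n,k}$ may be conservative at moderate sample sizes. For $k>1$ we do not know the best constant that can replace $2k-1$.

The guarantees concern likelihood contours, and say nothing about marginal percentile intervals. They require approximate global maximization, which can be difficult for multimodal objectives. Finally, our assumptions exclude change-point models, unbounded parameter spaces, and priors that vanish or diverge on the boundary.

\appendix
\section{Proofs of Theorems~\ref{thm:credible} and~\ref{thm:general}}\label{app:main}
\subsection{A normal form}

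We use two results from \citet{bm}. By their Theorem~0.1, a compact subanalytic set is the image of a compact real analytic manifold under an analytic map. By their Corollary~4.9, if an analytic function on a connected real analytic manifold is not identically zero, its composition with a suitable proper surjective analytic map from another such manifold has normal crossings. This means that, in local coordinates about each point, it is a monomial times a non-vanishing analytic function.

The next lemma is a version of the standard form of \citet{watanabe09} in which the mean and the noise have separate exponents.

\begin{lemma}\label{lem:normal}
Let Assumption~\ref{a:space} hold, let $b$ be $L^q$-analytic with $q\ge2$, and let $K$ be analytic on $\Theta$. There are a finite disjoint union $T$ of cubes $[-1,1]^m$ and a continuous map $g:T\to\Theta$ with the following properties. The union $T^\circ$ of the cubes $[-1/2,1/2]^m$ is mapped onto $\Theta$. On each cube, for $x$ outside a fixed null set,
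\[
K\{g(u)\}=u^\kappa A(u),\qquad b\{x,g(u)\}=\sigma(u)h(x,u),\qquad\sigma(u)=u^\nu B(u),
\]
where $\kappa,\nu$ are multi-indices. Each of $A$ and $B$ is continuous, and either has no zeros or vanishes identically on the cube. We have $\|h(\cdot,u)\|_2=1$ if $B\not\equiv0$, and $h=0$ otherwise. The supremum and the Lipschitz constant of $h(x,\cdot)$ on each cube are bounded by a function $H\in L^q(P^*)$.
\end{lemma}

\begin{proof}
Pull back $K$ and $\|b(\cdot,\theta)\|_2^2$ to a compact manifold that maps onto $\Theta$. On each component, apply the second result above to the product of those of the two functions that are not identically zero. Let $g$ be the composite map, whose domain is again compact. By unique factorization of convergent power series, each non-zero factor has normal crossings. Since $\|b\|_2^2\ge0$, its exponent is even, say $2\nu$.

Expand $b\{\cdot,g(u)\}=\sum_\lambda c_\lambda u^\lambda$. Its inner product with any element of $L^2(P^*)$ is analytic and $O(|u^\nu|)$, and is therefore divisible by $u^\nu$. So $c_\lambda=0$ unless $\lambda\ge\nu$. Put $h_0(x,u)=\sum_\lambda c_\lambda(x)u^{\lambda-\nu}$. On a small cube, this series and its termwise derivatives are dominated by a function in $L^q(P^*)$. The function $B(u)=\|h_0(\cdot,u)\|_2$ is positive and analytic there, and we set $h=h_0/B$. The identity $b=\sigma h$ holds almost surely for each $u$, and so by continuity for all $u$ outside one null set. Finitely many half-size cubes cover the manifold, and we rescale their coordinates.
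\end{proof}

\subsection{Notation}

Fix $\theta^*\in\Theta^*$ and apply Lemma~\ref{lem:normal} to $b=a+K$. Then $P^*h(\cdot,u)=0$, first where $\sigma(u)\ne0$ and then everywhere by continuity. Define continuous functions on $T$ by
\[
s=n^{1/2}\sigma,\qquad r=1+|s|,\qquad\Gamma=nK\circ g,\qquad p=w_0\log\pi\circ g.
\]
For $1\le j\le N$ let $\bar w_j=n^{-1}\sum_iw_i^{(j)}$, and put
\[
\Xi_0(u)=n^{-1/2}\sum_{i=1}^nh(x_i,u),\qquad\Xi_j(u)=n^{-1/2}\sum_{i=1}^n(w_i^{(j)}-1)h(x_i,u).
\]
At $\theta=g(u)$ we have the exact representations
\begin{equation}\label{eq:rep}
L_n(\theta)-L_n(\theta^*)=s\,\Xi_0-\Gamma,\qquad
L_n^{(j)}(\theta)-L_n^{(j)}(\theta^*)=s(\Xi_0+\Xi_j)-\bar w_j\Gamma.
\end{equation}

Let $C(T)$ be the space of continuous functions on $T$, with the supremum norm. A centred process on a cube whose supremum and Lipschitz constant are square integrable satisfies the central limit theorem in this norm \citep{jain}. Since the weights have mean 1 and variance 1, the processes $\Xi_j$ are uncorrelated and have a common covariance. Therefore
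\begin{equation}\label{eq:clt}
(\Xi_0,\ldots,\Xi_N)\to(\xi_0,\ldots,\xi_N)\quad\text{in distribution in }C(T)^{N+1}.
\end{equation}
The $\xi_j$ are independent centred Gaussian processes with covariance $\langle h(\cdot,u),h(\cdot,u')\rangle$, where the inner product is that of $L^2(P^*)$.

\subsection{The scaling identity}

\begin{lemma}\label{lem:scaling}
Let $(y_n)$ be a sequence in a compact subset of $C(T)$, and let $b_n\to1$. Suppose that $u_n\in T^\circ$ maximizes $sy_n-b_n\Gamma+p$ over $T$ up to an error $o(1)$. Evaluate all functions at $u_n$, and put $U=sy_n$ and $F=U-b_n\Gamma$. Then $\Gamma=O(r)$ and
\begin{equation}\label{eq:scaling}
U-2\Gamma=2\psi_n(F)+o(r).
\end{equation}
\end{lemma}

\begin{proof}
Comparison with a preimage of $\theta^*$ gives $F\ge-C$ for a constant $C$. As $U=O(r)$, it follows that $\Gamma=O(r)$.

It suffices to show that every subsequence has a further subsequence satisfying \eqref{eq:scaling}. We may thus assume that the $u_n$ lie in one cube, and that
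\[
u_n\to u_\infty,\qquad U/r\to U_\infty,\qquad\Gamma/r\to\Gamma_\infty.
\]
We may also assume that $|s|$ is bounded or tends to infinity. Let $\mathcal L$ be the set of coordinates at which $u_\infty$ vanishes.

Fix $l\in\mathcal L$ and $t>0$, and multiply coordinate $l$ of $u_n$ by $t$. The new point also tends to $u_\infty$, so it eventually lies in the cube. The values of $s$ and $\Gamma$ are multiplied by $t^{\nu_l}+o(1)$ and $t^{\kappa_l}+o(1)$. By equicontinuity, the values of $y_n$ and $p$ change by $o(1)$. Near-optimality of $u_n$ gives
\[
(t^{\nu_l}-1)U_\infty-(t^{\kappa_l}-1)\Gamma_\infty\le0\qquad(t>0).
\]
Equality holds at $t=1$, so differentiation there yields
\begin{equation}\label{eq:foc}
\nu_lU_\infty=\kappa_l\Gamma_\infty\qquad(l\in\mathcal L).
\end{equation}
We write $\asymp$ when the ratio of two quantities is bounded away from zero and infinity.

\emph{Case 1: $\Gamma_\infty>0$.} Here $A\not\equiv0$, and $K=\Gamma/n=O(n^{-1/2})$. Hence $\kappa_l>0$ for some $l\in\mathcal L$, and \eqref{eq:foc} gives $U_\infty>0$. Consequently $B\not\equiv0$ and $|s|\asymp r\asymp\Gamma$. Put $\rho=U_\infty/\Gamma_\infty$. By \eqref{eq:foc}, $\kappa_l=\rho\nu_l$ for all $l\in\mathcal L$. The other coordinates stay away from zero, so $K\asymp|\sigma|^\rho$. Thus $|s|\asymp n(n^{-1/2}|s|)^\rho$, that is,
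\begin{equation}\label{eq:power}
|s|^{\rho-1}\asymp n^{\rho/2-1}.
\end{equation}
If $|s|$ is bounded, then $|s|\asymp1$ and \eqref{eq:power} forces $\rho=2$. Then $U-2\Gamma\to0$, and $\psi_n(F)\to0$ because $F$ is bounded.

If $|s|\to\infty$, then $F\ge-C$ gives $\rho\ge1$, and \eqref{eq:power} excludes $1\le\rho\le2$. So $\rho>2$ and $F\asymp|s|$, and \eqref{eq:power} gives
\[
\frac{\log F}{\log n}\to\frac{\rho-2}{2(\rho-1)}<\frac12.
\]
Since $F/r\to(\rho-1)\Gamma_\infty$, we get $2\psi_n(F)/r\to(\rho-2)\Gamma_\infty=U_\infty-2\Gamma_\infty$.

\emph{Case 2: $\Gamma_\infty=0$ and $U_\infty\ne0$.} Here $B\not\equiv0$, and \eqref{eq:foc} gives $\nu_l=0$ for all $l\in\mathcal L$. Hence $|s|\asymp n^{1/2}$. From $F\ge-C$ we get $U_\infty>0$. So $\log F/\log n\to1/2$ and $2\psi_n(F)/r\to U_\infty$.

\emph{Case 3: $\Gamma_\infty=U_\infty=0$.} Both sides of \eqref{eq:scaling} are $o(r)$, since $0\le2\psi_n(F)\le|F|$.
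\end{proof}

Let $\tilde u_j\in T^\circ$ be any preimage of $\tilde\theta^{(j)}$. Lemma~\ref{lem:scaling} holds for all sequences, so its conclusion is uniform over $y_n$ in a compact set and over errors bounded by a given null sequence. By tightness in \eqref{eq:clt}, it applies in probability with $y_n=\Xi_0+\Xi_j$ and $b_n=\bar w_j$. Put $F_j=L_n^{(j)}(\tilde\theta^{(j)})-L_n^{(j)}(\theta^*)$. Using \eqref{eq:rep}, we obtain $\Gamma(\tilde u_j)=O_P\{r(\tilde u_j)\}$ and
\begin{equation}\label{eq:antisym}
2\{L_n(\tilde\theta^{(j)})-L_n(\theta^*)-\psi_n(F_j)\}
=s(\tilde u_j)(\Xi_0-\Xi_j)(\tilde u_j)+o_P\{r(\tilde u_j)\}.
\end{equation}
This is the rigorous form of \eqref{eq:heuristic}.

\subsection{An approximate tournament}

Let $T_n=\{u\in T:\Gamma(u)\le n^{1/4}r(u)\}$, a non-empty compact set. For $y\in C(T)$ and $\eta>0$, put $\Phi_y=sy-\Gamma+p$ and define the set of near-maximizers
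\[
M_n(y,\eta)=\big\{u\in T_n:\Phi_y(u)\ge\Phi_y(u')-\eta\{r(u)+r(u')\}\text{ for all }u'\in T_n\big\}.
\]
We record the direction and the scale of $u$ by
\[
z(u)=\big(s(u)h(\cdot,u),\,1\big)/r(u)\in L^2(P^*)\times\R.
\]
For every $n$, these points lie in the compact set $\mathcal V$ consisting of $(0,1)$ and all pairs $(\lambda h(\cdot,u),1-|\lambda|)$ with $\lambda\in[-1,1]$ and $\|h(\cdot,u)\|_2=1$. Each $(v,\tau)\in\mathcal V$ satisfies $\tau\ge0$ and $\|v\|_2+\tau=1$.

The next lemma is a quantitative relative of the uniqueness of Gaussian maximizers \citep{kim}.

\begin{lemma}\label{lem:stable}
Let $Y=\xi_0+\xi_1$. For each $\gamma>0$ there is a constant $C_\gamma$ such that, for all $n$ and $\eta$,
\[
\pr\big[\mathrm{diam}\,z\{M_n(Y,\eta)\}\ge\gamma\big]\le C_\gamma\eta.
\]
\end{lemma}

\begin{proof}
Distinct points $z,z'\in\mathcal V$ are not positive multiples of each other. So $\zeta=z/\|z\|-z'/\|z'\|$ satisfies $\langle\zeta,z\rangle>0>\langle\zeta,z'\rangle$. Write $\zeta=(\varphi,c)$. The function $\varphi$ is a linear combination of at most two functions $h(\cdot,u)$. It is non-zero because $\tau,\tau'\ge0$, and we rescale $\zeta$ so that $\|\varphi\|_2=1$.

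By compactness there are finitely many such vectors $\zeta$, and a number $c_\gamma>0$, with the following property. Whenever $z,z'\in\mathcal V$ and $\|z-z'\|\ge\gamma$, one of them satisfies $\langle\zeta,z\rangle\ge c_\gamma$ and $\langle\zeta,z'\rangle\le-c_\gamma$. These choices do not depend on $n$.

Fix one $\zeta$ and put $e(u)=\langle\varphi,h(\cdot,u)\rangle$. Gaussian projection gives $Y=Y^\perp+Ge$, where $G\sim N(0,2)$ is independent of $Y^\perp$. Given $Y^\perp$, call $t\in\R$ bad if $M_n(Y^\perp+te,\eta)$ contains both a point with $\langle\zeta,z\rangle\ge c_\gamma$ and a point with $\langle\zeta,z\rangle\le-c_\gamma$.

Suppose that $t<t'$ are bad. Take a point $u$ of the first kind for $t$, and a point $u'$ of the second kind for $t'$. Adding their two near-optimality inequalities gives
\[
(t'-t)\{s(u)e(u)-s(u')e(u')\}\le2\eta\{r(u)+r(u')\}.
\]
Since $se=r\langle\zeta,z\rangle-c$, the factor in braces on the left is at least $c_\gamma\{r(u)+r(u')\}$. Thus the bad values lie in an interval of length $2\eta/c_\gamma$. The variable $G$ has a bounded density, and a union bound over the vectors $\zeta$ completes the proof.
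\end{proof}

For $y,y'\in C(T)$ we write $y\succ_\eta y'$ if
\begin{equation}\label{eq:beats}
s(u)(y-y')(u)\ge2\epsilon-\eta\,r(u)\quad\text{for some }u\in M_n(y+y',\eta).
\end{equation}
This relation depends on $n$. It is closed, and hence measurable, because $T_n$ is compact. As $|s|\le r$, it has the following perturbation property: if $y\succ_\eta y'$ and each of $y,y'$ is moved by at most $\eta$ in supremum norm, the new pair satisfies $\succ_{3\eta}$.

\begin{lemma}\label{lem:mutual}
We have $\lim_{\eta\downarrow0}\sup_n\pr(\xi_0\succ_\eta\xi_1\text{ and }\xi_1\succ_\eta\xi_0)=0$.
\end{lemma}

\begin{proof}
The processes $Y=\xi_0+\xi_1$ and $Z=\xi_0-\xi_1$ are independent. For $v=\lambda h(\cdot,u)$ put $Z(v)=\lambda Z(u)$. Almost surely this does not depend on the representation of $v$, as one checks on a countable dense set of pairs of representations. Since $[-1,1]\times T$ is compact, it defines a continuous function on $\mathcal V$. Let $\omega$ be its modulus of continuity, so that $\omega(\gamma)\to0$ almost surely as $\gamma\downarrow0$.

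Fix $0<t<\epsilon$. Choose $\gamma$ with $4\epsilon\gamma\le t/4$ and $\pr\{\omega(2\gamma)>t/2\}\le t$, and let $\eta\le t/4$. Take an ordered finite $\gamma$-net in $\mathcal V$, and let $(v^\circ,\tau^\circ)$ be its first point within distance $\gamma$ of $z\{M_n(Y,\eta)\}$. This point is a measurable function of $Y$. By Lemma~\ref{lem:stable}, outside an event of probability $C_\gamma\eta$, all of $z\{M_n(Y,\eta)\}$ lies within $2\gamma$ of it.

If both relations hold, division of \eqref{eq:beats} by $r$ gives points $(v,\tau)$ and $(v',\tau')$ of $z\{M_n(Y,\eta)\}$ with $Z(v)\ge2\epsilon\tau-\eta$ and $-Z(v')\ge2\epsilon\tau'-\eta$. Outside the two exceptional events, it follows that
\[
|Z(v^\circ)|+2\epsilon\tau^\circ\le4\epsilon\gamma+\eta+\omega(2\gamma)\le t.
\]
This requires $\tau^\circ<1/2$. Given $Y$, the variable $Z(v^\circ)$ is then normal with variance $2(1-\tau^\circ)^2\ge1/2$, so $|Z(v^\circ)|\le t$ has probability at most $2t$. The total probability is at most $C_\gamma\eta+3t$, uniformly in $n$. Let $\eta\downarrow0$ and then $t\downarrow0$.
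\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\eta>0$. With probability tending to one, $\tilde u_j\in T_n$ for all $j$. On $T_n$ we have $|\bar w_j-1|\Gamma\le O_P(n^{-1/4})r$. So by \eqref{eq:rep}, $\tilde u_j\in M_n(\Xi_0+\Xi_j,\eta)$ with probability tending to one. Together with \eqref{eq:antisym}, this shows that with probability tending to one, $\Xi_0\succ_\eta\Xi_j$ for every $j$ at which \eqref{eq:corrected} fails for $\theta=\theta^*$.

Given functions $y_0,\ldots,y_N$, call the index $i$ \emph{$\eta$-strong} if $y_i\succ_\eta y_j$ for all but at most $k-1$ indices $j\ne i$. We have shown that
\[
\pr(\theta^*\notin C^+_{n,k})\le\pr(0\text{ is $\eta$-strong for }\Xi_0,\ldots,\Xi_N)+o(1).
\]
By \eqref{eq:clt}, the Prokhorov distance between the laws of $(\Xi_j)$ and $(\xi_j)$ is eventually less than $\eta$. This compares the two laws on all Borel sets at once, so the dependence of the relation on $n$ does no harm. By the perturbation property, the probability on the right is at most
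\[
\pr(0\text{ is $3\eta$-strong for }\xi_0,\ldots,\xi_N)+\eta.
\]

Let $\mathcal E$ be the event that no two of the $\xi_i$ satisfy $\succ_{3\eta}$ in both directions. Suppose that $\mathcal E$ holds and that $m$ indices are $3\eta$-strong. For each pair of them the relation fails in at least one direction. Hence $m(m-1)/2\le m(k-1)$, and so $m\le2k-1$. The $\xi_i$ are exchangeable and $\mathcal E$ is symmetric in them. Therefore
\[
\pr(\mathcal E\text{ holds and }0\text{ is $3\eta$-strong})\le\frac{2k-1}{N+1}.
\]
By Lemma~\ref{lem:mutual}, $\sup_n\pr(\mathcal E^c)\to0$ as $\eta\downarrow0$. Let $n\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:credible}]
Assumption~\ref{a:variance} gives $s^2\le c\Gamma$. Since $\Gamma(\tilde u_j)=O_P\{1+|s(\tilde u_j)|\}$, we obtain
\begin{equation}\label{eq:bounded}
r(\tilde u_j)=O_P(1),\qquad F_j=O_P(1),\qquad\psi_n(F_j)=o_P(1).
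\end{equation}
Theorem~\ref{thm:general} with tolerance $\epsilon/2$ now gives the required bound for the event $\theta^*\in C_{n,k}$. On $\Theta^*$ we have $V=0$. By continuity and separability, $L_n$ is almost surely constant on $\Theta^*$, so this event coincides almost surely with $\Theta^*\subset C_{n,k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
Take $\alpha<\alpha'<1/2$ and $k=\lceil\alpha'N\rceil$. Given data for which $\theta^*\notin C_n(\alpha)$, Hoeffding's inequality shows that $\theta^*\notin C_{n,k}$ with probability at least $1-\exp\{-2N(\alpha'-\alpha)^2\}$. By Theorem~\ref{thm:credible},
\[
\limsup_{n\to\infty}\pr\{\Theta^*\not\subset C_n(\alpha)\}\le\frac{2k-1}{(N+1)[1-\exp\{-2N(\alpha'-\alpha)^2\}]}.
\]
Let $N\to\infty$ and then $\alpha'\downarrow\alpha$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:variance} and~\ref{prop:size}}

We first record a consequence of Lemma~\ref{lem:normal}, valid for any $L^2$-analytic $b$. With $\bar\sigma=1+\max_T|\sigma|$,
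\begin{equation}\label{eq:trunc}
\min(b^2,1)\ge\sigma^2\min(h^2,\bar\sigma^{-2}),\qquad\inf_uP^*\min\{h(\cdot,u)^2,\bar\sigma^{-2}\}>0.
\end{equation}
The infimum is over the cubes with $B\not\equiv0$. It is positive because it is the minimum of a positive continuous function on a compact set.

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
In a regular model, analyticity and compactness give $V(\theta)\le C\|\theta-\theta^*\|^2$ and $K(\theta)\ge c\|\theta-\theta^*\|^2$. If instead $P^*e^{a}\le1$, then
\[
K\ge P^*(e^a-1-a)\ge P^*\min(a^2,1)/3.
\]
By \eqref{eq:trunc} with $b=a$, this is at least $c\|a\|_2^2\ge cV$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
(a) Put $m_n=n^{(\beta-2)/(2\beta-2)}$, so that $|s|\le c^{1/\beta}\Gamma^{1/\beta}m_n^{1-1/\beta}$. If no $\beta$ is given, put $m_n=n^{1/2}$, so that $|s|\le Cm_n$. In either case, for each $D$ there is a constant $C$ with $D|s|\le\Gamma/16+Cm_n$ on $T$.

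Consider the event on which $2\|\Xi_j\|_\infty\le D$ and $|\bar w_j-1|\le1/16$ for all $j$, and all optimization errors are at most 1. Its probability is close to one for large $D$ and $n$. On it, \eqref{eq:rep} gives
\[
|L_n(\theta)-L_n(\theta^*)+\Gamma|\le\Gamma/16+Cm_n,\qquad
|L_n^{(j)}(\theta)-L_n^{(j)}(\theta^*)+\Gamma|\le\Gamma/8+Cm_n.
\]
Since $F_j$ is bounded below, $\Gamma(\tilde u_j)=O(m_n)$. If $\theta$ satisfies \eqref{eq:corrected} for some $j$, the bound $\psi_n(t)\le|t|/2$ gives $15\Gamma/16\le9\Gamma/16+O(m_n)$ at $\theta$. Hence $nK(\theta)=O(m_n)$, uniformly on $C^+_{n,k}$.

(b) Put $t=n^{1/2}(\theta-\theta^*)$. Uniformly for bounded $t$, Taylor expansion gives
\begin{align*}
L_n(\theta)-L_n(\theta^*)&=t^TS_0-t^TJt/2+o_P(1),\\
L_n^{(j)}(\theta)-L_n^{(j)}(\theta^*)&=t^T(S_0+S_j)-t^TJt/2+o_P(1),
\end{align*}
where $S_0,\ldots,S_N$ are asymptotically independent $N(0,I)$ vectors. By Proposition~\ref{prop:variance} and the proof of (a), $t=O_P(1)$ at each draw. As $\log\pi$ is continuous, draw $j$ has $t=J^{-1}(S_0+S_j)+o_P(1)$. Hence
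\[
2\{L_n(\tilde\theta^{(j)})-L_n(\theta^*)\}=Q_0-Q_j+o_P(1),\qquad Q_j=S_j^TJ^{-1}S_j.
\]
The correction is $o_P(1)$ uniformly for bounded $t$, and $\sup_\theta 2\{L_n(\theta)-L_n(\theta^*)\}=Q_0+o_P(1)$. Both sets are thus asymptotically likelihood ratio regions, with critical value $2\epsilon$ plus the $k$th largest of $Q_1,\ldots,Q_N$. In the limit the $Q_j$ are independent with a common continuous law. Both coverage probabilities tend to the probability that $Q_j\ge Q_0-2\epsilon$ for at least $k$ indices $j\ge1$. As $\epsilon\downarrow0$ this tends to $1-k/(N+1)$, since the rank of $Q_0$ is uniform.
\end{proof}

\section{Proofs of the results in Sections~\ref{sec:test} and~\ref{sec:ratio}}\label{app:extensions}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Under Assumption~\ref{a:variance} all points of $\Theta^*$ have the same log likelihood almost surely, so we may take $\theta^*\in\Theta_0\cap\Theta^*$. Apply Lemma~\ref{lem:normal} to $\Theta_0$ and to $\Theta$, obtaining $T^0$ and $T^1$. The convergence \eqref{eq:clt} holds on their disjoint union. Lemmas~\ref{lem:scaling} and~\ref{lem:stable} hold for each model, with sets of near-maximizers $M_n^0$ and $M_n^1$. By \eqref{eq:antisym} and \eqref{eq:bounded}, for preimages $\tilde u_j^0,\tilde u_j^1$ of the two draws,
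\[
2\{L_n(\tilde\theta^{(j)})-L_n(\tilde\theta_0^{(j)})\}
=\{s(\Xi_0-\Xi_j)\}(\tilde u_j^1)-\{s(\Xi_0-\Xi_j)\}(\tilde u_j^0)+o_P(1).
\]

Fix $D$, and redefine $y\succ_\eta y'$ to mean that there are $u^i\in M_n^i(y+y',\eta)$ with $r(u^i)\le D$, for $i=0,1$, such that
\[
\{s(y-y')\}(u^1)-\{s(y-y')\}(u^0)\ge2\epsilon-2D\eta.
\]
This relation is closed and has the same perturbation property as \eqref{eq:beats}. Suppose it holds in both directions for $\xi_0$ and $\xi_1$, with points $u^i$ and $u'^i$. Adding the two inequalities gives, with $Z=\xi_0-\xi_1$,
\[
\sum_{i=0}^1|(sZ)(u^i)-(sZ)(u'^i)|\ge4\epsilon-4D\eta.
\]
At these points $sZ=Z(v)/\tau$ with $\tau\ge1/D$. If both sets $z(M_n^i)$ have diameter less than $\gamma$, the left hand side is at most $2\{D\omega(\gamma)+D^2\gamma\|Z\|_\infty\}$. This bound tends to zero almost surely with $\gamma$. By Lemma~\ref{lem:stable}, the conclusion of Lemma~\ref{lem:mutual} therefore holds for the new relation.

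The counting argument in the proof of Theorem~\ref{thm:general} now gives
\[
\limsup_{n\to\infty}\pr(R_n<k)\le\frac{2k-1}{N+1}+\limsup_{n\to\infty}\pr\Big\{\max_{i,j}r(\tilde u_j^i)>D\Big\}.
\]
Letting $D\to\infty$ proves \eqref{eq:level}.

If $\Theta_0\cap\Theta^*=\emptyset$, then $K\ge c>0$ on $\Theta_0$. By \eqref{eq:rep}, $L_n(\tilde\theta_0^{(j)})-L_n(\theta^*)\le-cn+O_P(n^{1/2})$, whereas $L_n(\tilde\theta^{(j)})-L_n(\theta^*)=O_P(1)$. Hence $\pr(R_n=0)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We approximate the log likelihood ratio by a quadratic in $\delta$, as is usual in the theory of mixtures \citep{gassiat,liu}. Put $\ell^\circ=\delta-\delta^2/2$ and $\chi(\theta)=\|\delta(\cdot,\theta)\|_2$. Apply Lemma~\ref{lem:normal} with $b=\delta$ and $q=4$, so that $|\sigma|=\chi$ and $|\delta|\le\chi H$ with $H\in L^4(P^*)$. The function $\ell^\circ$ is $L^2$-analytic, vanishes at $\theta^*$, and satisfies
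\[
-P^*\ell^\circ\ge\chi^2/2,\qquad\|\ell^\circ\|_2^2\le C\chi^2.
\]
So it satisfies Assumptions~\ref{a:analytic} and~\ref{a:variance}.

Both $\log(1+\delta)$ and $\ell^\circ$ are at most $\delta-\min(\delta^2,1)/4$. In particular, both criteria have the pseudo-true set $\{\chi=0\}$, on which they almost surely vanish. The central limit theorem for $h-P^*h$ and the inequality $P^*\delta\le0$ give
\[
\sum_iw_i^{(j)}\delta(x_i,\theta)\le O_P(1)\,n^{1/2}\chi(\theta),
\]
uniformly in $\theta$. By \eqref{eq:trunc} and the uniform law of large numbers on $T$, with probability tending to one,
\[
\sum_iw_i^{(j)}\min\{\delta(x_i,\theta)^2,1\}\ge cn\chi(\theta)^2\quad\text{for all }\theta.
\]
Both weighted criteria therefore tend to $-\infty$ in probability, uniformly on $\{\chi>n^{-2/5}\}$; terms with zero weight are omitted. All their penalized near-maximizers, over $\Theta$ or over a set $\Theta_0$ meeting $\Theta^*$, lie in $\{\chi\le n^{-2/5}\}$ with probability tending to one.

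On that set, $\max_i|\delta(x_i,\theta)|\le n^{-2/5}\max_iH(x_i)=o_P(1)$. For $|\delta|\le1/2$ we have $|\log(1+\delta)-\ell^\circ|\le|\delta|^3$. The two weighted criteria thus differ there by at most
\[
n^{-6/5}\sum_iw_i^{(j)}H(x_i)^3=O_P(n^{-1/5}),
\]
and the same holds with unit weights. Hence the draws satisfy Assumption~\ref{a:weights} for $\ell^\circ$, and their unweighted criterion values under $\log(1+\delta)$ and $\ell^\circ$ differ by $o_P(1)$. Theorems~\ref{thm:credible} and~\ref{thm:test}, whose proofs apply to any analytic loss, give the claims when used for $\ell^\circ$ with tolerance $\epsilon/2$. The proof of Corollary~\ref{cor:alpha} is unchanged.
\end{proof}

\end{document}
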